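\documentclass[12pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{assumptionA}{Assumption 1A}
\newtheorem*{assumptionB}{Assumption 1B}
\newtheorem*{assumptionT}{Assumption 2}

\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Revenue Comparison Theorem\\ for Ambiguity Averse Sellers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baik and Hwang (2022) proved that a maxmin seller with a rearrangement invariant set of priors prefers auction $X$ to auction $Y$ if their transfers cross once in the competitor's type, with $X$ starting above, and $X$ collects weakly more from each type under the reference belief. We give a short, self-contained proof that covers unrestricted, independent and IID priors. It consists of two applications of one elementary fact about nested sets. No rearrangement inequality is quoted, and the two-dimensional inequality developed for the original proof is not needed. The argument also removes several regularity assumptions.
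\end{abstract}

\section{Introduction}

By revenue equivalence \citep{Myer81}, a risk neutral Bayesian seller is indifferent among the standard auctions when values are independent and identically distributed (IID). The tie can be broken by affiliation \citep{Mil82,Kris97}, by the seller's risk aversion \citep{Wae98}, or by her ambiguity aversion. For the last case, \citet{BH22} obtain a general comparison theorem (Theorem 2, both there and here). Suppose that each type of bidder pays more in $X$ than in $Y$ against weak competitors, less against strong ones, and at least as much on average under a reference belief. Then $X$ has a weakly higher worst-case revenue.

This paper simplifies the proof of that theorem. We keep the plan of Baik and Hwang, which has two steps. First, any prior can be rearranged, without raising the revenue of $X$, into one whose likelihood ratio is decreasing. Second, under such a prior, $Y$ earns no more than $X$. They carry out this plan with three separate arguments. For unrestricted priors, they quote the Hardy--Littlewood inequality. For independent and IID priors, they prove a two-dimensional rearrangement inequality, using a three-step lemma on product sets and a triple layer cake integral. For the second step, they estimate the positive and negative parts of the difference in transfers.

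We replace all three arguments by Lemma \ref{lem:nested}: if a function has a nonnegative integral, is nonnegative on a set $K$ and is nonpositive elsewhere, then its integral is nonnegative over every set nested with $K$. Applied to a difference of two indicators, the lemma shows that sorting a belief along a real statistic makes that statistic stochastically smaller. Sorting along revenue then handles unrestricted priors, and sorting each marginal along the type handles independent and IID priors. Applied to the difference in transfers, the same lemma gives the second step. Beyond it, we use only Tonelli's theorem and the probability integral transform.

The resulting statement is somewhat stronger than the original. The set of priors need not be compact, and the revenue of $Y$ need not be monotone, bounded or atomless. A small perturbation also allows atoms in the revenue of $X$, which arise under a reserve price.

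Section \ref{sec:model} gives the definitions, and Section \ref{sec:main} contains the theorem and its entire proof. Section \ref{sec:four} recovers the ranking of four standard auctions. Section \ref{sec:atoms} treats atoms, and Section \ref{sec:discussion} records the sources of the ideas used.

\section{Model} \label{sec:model}

The setting is that of \citet{BH22}. All sets and functions are measurable, and monotonicity is meant in the weak sense.

\subsection{Agents and preferences}

Two bidders with types in $\Theta=[0,1]$ compete for one object. The \emph{reference belief} $P$ is a probability measure on $\Theta^2$ with a positive density. We write $P_i$ for its marginals and $P(\cdot|\theta)$ for the law of the competitor's type given a bidder's own type $\theta$.

An auction is described by its transfers: bidder $i$ of type $\theta$ pays $t_i(\theta,\theta')\in[0,\infty]$ against a competitor of type $\theta'$. The \emph{total transfer} is
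\[
T(\theta,\theta'):=t_1(\theta,\theta')+t_2(\theta',\theta).
\]
The seller has a maxmin preference \citep{Gil89} with a set of priors $\cQ$ that contains $P$. Her \emph{worst-case revenue} is
\[
\cR(t):=\inf_{Q\in\cQ}\int T\,dQ .
\]
Baik and Hwang take $\cQ$ to be weakly compact and write a minimum. We will not need the infimum to be attained.

\subsection{Rearrangement}

\begin{definition}
Let $\nu,\nu^*\ll\mu$ be probability measures. Then $\nu^*$ is a \textbf{rearrangement} of $\nu$ if $d\nu^*/d\mu$ and $d\nu/d\mu$ have the same distribution under $\mu$. A set $\cQ\subset\cS$ of beliefs is \textbf{rearrangement invariant} relative to $\cS$ if it contains every rearrangement of its members that lies in $\cS$.
\end{definition}

On $\Theta^2$, rearrangements are taken with respect to $\mu=P$. The set of priors will satisfy one of the following assumptions.

\begin{assumptionA}
$\cQ\subset\cS$ is rearrangement invariant relative to $\cS$, where $\cS$ consists of all beliefs $Q\ll P$.
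\end{assumptionA}

\begin{assumptionB}
$\cQ\subset\cS$ is rearrangement invariant relative to $\cS$, where $\cS$ consists either of all independent beliefs $Q=Q_1\times Q_2\ll P$, or of all such beliefs with $Q_1=Q_2$.
\end{assumptionB}

Since $P\in\cQ$, Assumption 1B forces $P=P_1\times P_2$, with $P_1=P_2$ in the IID case.

\section{Main results} \label{sec:main}

\begin{assumptionT}
(i) $T$ is finite and increasing in each argument. (ii) $P\{T=c\}=0$ for every $c$.
\end{assumptionT}

Let $\cQ^*$ be the set of $Q\in\cQ$ for which $dQ/dP$ has a version, with values in $[0,\infty]$, that decreases in each argument. Theorem \ref{thm:restriction} says that only these priors matter for the worst case.

\begin{theorem} \label{thm:restriction}
Let $\cQ$ satisfy Assumption 1A or 1B, and let $t$ satisfy Assumption 2. For every $Q\in\cQ$ there is a rearrangement $Q^*\in\cQ^*$ of $Q$ with
\[
\int T\,dQ^*\le\int T\,dQ .
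\]
\end{theorem}
\begin{proof}
See Section \ref{subsec:proof1}.
\end{proof}

Theorem \ref{thm:main} is the main theorem of Baik and Hwang, except that they impose Assumption 2 on both auctions.

\begin{theorem} \label{thm:main}
Let $\cQ$ satisfy Assumption 1A or 1B. Let $X$ and $Y$ be auctions such that $t^X$ satisfies Assumption 2 and, for all $i$ and $\theta$, the following hold.

\smallskip
\noindent (i) \textbf{Weak Single-Crossing Condition (WSCC).} For some $\hat\theta\in[0,1]$,
\[
t_i^X(\theta,\theta')\ge t_i^Y(\theta,\theta')\ \text{ if }\theta'<\hat\theta,
\qquad
t_i^X(\theta,\theta')\le t_i^Y(\theta,\theta')\ \text{ if }\theta'>\hat\theta .
\]

\noindent (ii) \textbf{Reference Revenue Condition (RRC).}
\[
\int_\Theta t_i^X(\theta,\theta')\,P(d\theta'|\theta)\ge\int_\Theta t_i^Y(\theta,\theta')\,P(d\theta'|\theta).
\]

\noindent Then $\cR(t^X)\ge\cR(t^Y)$.
\end{theorem}
\begin{proof}
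See Section \ref{subsec:proof2}.
\end{proof}

Both proofs rest on Lemma \ref{lem:nested}. Call two sets \emph{nested} if one contains the other. In each application, the sets are nested because any two initial segments of the real line are.

\begin{lemma} \label{lem:nested}
Let $D$ be $\mu$-integrable with $\int D\,d\mu\ge0$. Suppose $D\ge0$ on a set $K$ and $D\le0$ off $K$. Then $\int_L D\,d\mu\ge0$ for every set $L$ nested with $K$.
\end{lemma}
\begin{proof}
If $L\subset K$, the integrand is nonnegative. If $L\supset K$, then $D\le 0$ off $L$, so $\int_L D\,d\mu\ge\int D\,d\mu\ge0$.
\end{proof}

Below, ``integrating over $c$'' refers to Tonelli's theorem and the identity $x=\int_0^\infty\one[x>c]\,dc$ for $x\in[0,\infty]$.

\subsection{Proof of Theorem \ref{thm:restriction}} \label{subsec:proof1}

We first sort a belief along an arbitrary statistic.

\begin{proposition} \label{prop:sort}
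Let $\nu\ll\mu$ be probability measures. Let $Z$ be a random variable with values in an interval $J\subset\mathbb{R}$ whose distribution function $F_Z$ under $\mu$ is continuous. There is a rearrangement $\nu^*$ of $\nu$ such that:

\smallskip
\noindent (i) $d\nu^*/d\mu=h(Z)$ for a decreasing function $h:J\to[0,\infty]$;

\smallskip
\noindent (ii) $\int\varphi(Z)\,d\nu^*\le\int\varphi(Z)\,d\nu$ for every increasing $\varphi:J\to\mathbb{R}_+$.
\end{proposition}

\begin{proof}
(i) Put $g:=d\nu/d\mu$ and $G(c):=\mu\{g>c\}$, and define the decreasing function
\[
h(z):=\inf\{c\ge0: G(c)\le F_Z(z)\},\qquad \inf\varnothing:=\infty .
\]
As $G$ is decreasing and right-continuous, $h(z)>c$ if and only if $F_Z(z)<G(c)$. As $F_Z$ is continuous, $F_Z(Z)$ is uniform on $[0,1]$ under $\mu$. Hence $\mu\{h(Z)>c\}=G(c)$ for all $c\ge 0$, so $h(Z)$ is the density of a rearrangement $\nu^*$ of $\nu$.

(ii) For $c,s\ge0$, the sets $K:=\{h(Z)>c\}$ and $L:=\{\varphi(Z)\le s\}$ are nested, being preimages under $Z$ of initial segments of $J$. The function $D:=\one_K-\one[g>c]$ is nonnegative on $K$ and nonpositive off $K$, and its integral is zero by (i). Lemma \ref{lem:nested} gives
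\[
\mu\big(L\cap\{h(Z)>c\}\big)\ge\mu\big(L\cap\{g>c\}\big).
\]
Integrating over $c$ yields $\nu^*(L)\ge\nu(L)$, that is, $\nu^*\{\varphi(Z)>s\}\le\nu\{\varphi(Z)>s\}$. Integrating over $s$ yields (ii).
\end{proof}

Now fix $Q\in\cQ$.

\medskip
\noindent\textit{Case A: Assumption 1A holds.} Apply Proposition \ref{prop:sort} to $Q\ll P$ with $Z=T$, which Assumption 2 permits. The resulting rearrangement $Q^*$ lies in $\cQ$ by invariance. Its likelihood ratio $h(T)$ is decreasing because $T$ is increasing, so $Q^*\in\cQ^*$. Part (ii) with $\varphi(z)=z$ gives $\int T\,dQ^*\le\int T\,dQ$.

\medskip
\noindent\textit{Case B: Assumption 1B holds.} Apply Proposition \ref{prop:sort} to each $Q_i\ll P_i$ with $Z(\theta)=\theta$, and put $Q^*:=Q_1^*\times Q_2^*$. In the IID case the two applications coincide, so $Q^*\in\cS$ in either case. The likelihood ratio $h_1(\theta)h_2(\theta')$ of $Q^*$ is decreasing. Under $P=P_1\times P_2$, its two factors are independent and have the same laws as the two independent factors of $dQ/dP$. Thus $Q^*$ is a rearrangement of $Q$, and $Q^*\in\cQ^*$. Finally, part (ii), first with $\varphi=T(\cdot,\theta')$ and then with $\varphi=T(\theta,\cdot)$, gives
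\[
\int T\,d(Q_1^*\times Q_2^*)\le\int T\,d(Q_1\times Q_2^*)\le\int T\,d(Q_1\times Q_2). \tag*{$\square$}
\]

\subsection{Proof of Theorem \ref{thm:main}} \label{subsec:proof2}

Let $Q^*\in\cQ^*$ have decreasing likelihood ratio $g^*$. Fix bidder 1's type $\theta$ and put $D:=t_1^X(\theta,\cdot)-t_1^Y(\theta,\cdot)$. Since $t_1^X\le T^X(1,1)<\infty$, RRC shows that $D$ is $P(\cdot|\theta)$-integrable with a nonnegative integral. By WSCC, $D\ge0$ on $K$ and $D\le0$ off $K$, where $K$ is one of $[0,\hat\theta)$ and $[0,\hat\theta]$. For each $c\ge0$, the set $L:=\{\theta':g^*(\theta,\theta')>c\}$ is also an initial segment of $\Theta$. Lemma \ref{lem:nested} gives
\[
\int_\Theta t_1^Y(\theta,\theta')\,\one[g^*(\theta,\theta')>c]\,P(d\theta'|\theta)
\le
\int_\Theta t_1^X(\theta,\theta')\,\one[g^*(\theta,\theta')>c]\,P(d\theta'|\theta).
\]
Integrating over $c$, and then over $\theta$ with respect to $P_1$, yields $\int t_1^Y\,dQ^*\le\int t_1^X\,dQ^*$. The same argument applies to bidder 2, with the coordinates exchanged. Adding the two inequalities,
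\begin{equation} \label{eq:compare}
\int T^Y\,dQ^*\le\int T^X\,dQ^*\qquad\text{for all }Q^*\in\cQ^*.
\end{equation}
Given $Q\in\cQ$, take $Q^*$ from Theorem \ref{thm:restriction} applied to $X$. Then
\[
\cR(t^Y)\le\int T^Y\,dQ^*\le\int T^X\,dQ^*\le\int T^X\,dQ ,
\]
and taking the infimum over $Q$ completes the proof. \hfill$\square$

\section{Ranking the standard auctions} \label{sec:four}

For completeness, we recover the main application in \citet[Thm.~3]{BH22}. Let $P$ be IID with marginal distribution function $F$ and density $f$, and let the bidders be ambiguity neutral. Put
\[
m(\theta):=\int_0^\theta z\,dF(z),\qquad
b^I(\theta):=\frac{m(\theta)}{F(\theta)},\qquad
b^W(\theta):=\int_0^\theta\frac{z\,dF(z)}{1-F(z)},
\]
with $b^I(0):=0$, and let $x(\theta,\theta'):=\one[\theta>\theta']+\tfrac12\one[\theta=\theta']$. The standard equilibria of the first-price auction (I), second-price auction (II), all-pay auction (A) and war of attrition (W) have transfers \citep{Mil82,Kris97}
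\[
t_i^I=b^I(\theta)\,x(\theta,\theta'),\quad
t_i^{II}=\theta'\,x(\theta,\theta'),\quad
t_i^A=m(\theta),\quad
t_i^W=b^W(\min\{\theta,\theta'\}).
\]

\begin{theorem} \label{thm:ranking}
Under Assumption 1A or 1B, (i) $\cR(t^I)\ge\cR(t^{II})$, (ii) $\cR(t^I)\ge\cR(t^A)$, and (iii) $\cR(t^A)\ge\cR(t^W)$. If $\theta f(\theta)/[1-F(\theta)]$ is increasing, then also (iv) $\cR(t^{II})\ge\cR(t^W)$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:ranking}.
\end{proof}

The transfer $t^W$ is unbounded, so it does not literally satisfy Assumption 2. This causes no difficulty here, because the war of attrition only ever plays the role of $Y$.

\section{Extension: revenue with atoms} \label{sec:atoms}

Under a positive reserve price, revenue is zero with positive probability, and Assumption 2 (ii) fails. The comparison survives.

\begin{proposition} \label{prop:atoms}
Theorem \ref{thm:main} holds if $t^X$ satisfies only part (i) of Assumption 2.
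\end{proposition}
\begin{proof}
For $\varepsilon>0$, add $\varepsilon\theta$ to bidder 1's payment in $X$. The new total transfer $T_\varepsilon:=T^X+\varepsilon\theta$ is strictly increasing in $\theta$. Each of its level sets therefore contains at most one point for each $\theta'$, and so is $P$-null. Thus Theorem \ref{thm:restriction} applies to $T_\varepsilon$. Given $Q\in\cQ$, take the resulting $Q^*\in\cQ^*$. The proof of \eqref{eq:compare} did not use Assumption 2 (ii), so
\[
\cR(t^Y)\le\int T^X\,dQ^*\le\int T_\varepsilon\,dQ^*\le\int T_\varepsilon\,dQ\le\int T^X\,dQ+\varepsilon .
\]
Let $\varepsilon\to0$ and take the infimum over $Q$.
\end{proof}

\section{Discussion} \label{sec:discussion}

\subsection{Related literature}

\noindent\textit{Auctions.} The closest work is \citet{BH22}, which contains the only earlier proof of Theorem \ref{thm:main} that we know of. The model, the three theorems, the two-step plan, and the choice of sorting along revenue in Case A and along types in Case B are theirs. Our contribution is the shorter verification and the weaker hypotheses. Earlier, \citet{Lo98} compared the first-price and second-price auctions for a particular set of IID priors, and \citet{Bo06} studied optimal auctions under ambiguity. For a risk averse seller, \citet{Boj24} extend the optimality of the first-price auction in \citet{Wae98} to formats in which losers pay. They too integrate differences in payments against a monotone function of revenue.

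\medskip
\noindent\textit{Inequalities.} The individual ingredients are classical. Lemma \ref{lem:nested} is a set version of the single-crossing argument associated with \citet{Ste18} and \citet{KN63}, which \citet{Per00} uses in auction theory. The function $h$ is the usual quantile construction \citep[App.~A.3]{FS16}. Proposition \ref{prop:sort} (ii) is a form of the Hardy--Littlewood inequality \citep{HLP52}, and proving it through nested level sets follows \citet[Ch.~3]{LL01}. The last display in Case B is the standard proof that stochastic dominance passes to independent products \citep[Sec.~1.A]{SS07}.

\subsection{Conclusion}

The revenue comparison theorem follows from two uses of the fact that initial segments of a line are nested. The main saving is for independent and IID priors. A single sorted marginal lowers the expectation of every increasing function, so the marginals can be replaced one at a time, and no two-dimensional argument is required.

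\appendix

\section{Proof of Theorem \ref{thm:ranking}} \label{app:ranking}

The total transfers of I, II and A are $b^I(\max\{\theta,\theta'\})$, $\min\{\theta,\theta'\}$ and $m(\theta)+m(\theta')$. They satisfy Assumption 2, because $m$ and the conditional mean $b^I$ are bounded and strictly increasing. In all four auctions, type $\theta$ has expected payment $m(\theta)$ under $P$; for W this follows from Tonelli's theorem. Hence RRC holds with equality. It remains to check WSCC. Fix $\theta$ and write $D(\theta'):=t_i^X(\theta,\theta')-t_i^Y(\theta,\theta')$.

\medskip
\noindent\textbf{(i) $(X,Y)=(I,II)$.} Here $D(\theta')=(b^I(\theta)-\theta')\,x(\theta,\theta')$. Take $\hat\theta=b^I(\theta)$.

\medskip
\noindent\textbf{(ii) $(X,Y)=(I,A)$.} Here $D(\theta')=b^I(\theta)\,(x(\theta,\theta')-F(\theta))$. Take $\hat\theta=\theta$.

\medskip
\noindent\textbf{(iii) $(X,Y)=(A,W)$.} Here $D$ is decreasing and $D(0)\ge0$. Take $\hat\theta=\sup\{\theta':D(\theta')\ge0\}$.

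\medskip
\noindent\textbf{(iv) $(X,Y)=(II,W)$.} The hypothesis makes $b^W$ convex, and $b^W(0)=0$. So $\{z\in[0,\theta]:b^W(z)\le z\}$ is an interval containing $0$; let $\hat\theta$ be its supremum. For $\theta'<\hat\theta$, we have $D(\theta')=\theta'-b^W(\theta')\ge0$. For $\hat\theta<\theta'\le\theta$, we have $D(\theta')\le\theta'-b^W(\theta')<0$. For $\theta'>\theta$, we have $D(\theta')=-b^W(\theta)\le0$. \hfill$\square$

\end{document}
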